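\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand\theenumi{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
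\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ovl}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\on}{\operatorname}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\ev}{\on{ev}}
\newcommand{\gr}{\on{gr}}
\newcommand{\wt}{\on{wt}}
\newcommand{\coker}{\on{coker}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}

\title[Quantum Kirwan map for singular quotients]{Quantum Kirwan map and affine gauged maps for singular quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodward's quantum Kirwan map is defined by integration over stacks of affine gauged maps to $X/G$, whose properness requires every semistable point of $X$ to be stable. We remove this hypothesis. For any reductive group $G$ and any smooth polarized $G$-variety $X$ that is projective over an affine variety, we find an open substack of the stack of nodal affine gauged maps on which evaluation at infinity is proper and Deligne-Mumford. It is Woodward's stack when stable=semistable. Its virtual fundamental class defines a deformation of the restriction map $H_G(X) \to H_G(X^{\sss})$. We also treat scaled gauged maps, and we show that compatibility with quantum products cannot be extended to this generality.
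\end{abstract}

\maketitle

\tableofcontents

Let $G$ be a complex reductive group acting on a smooth variety $X$ that is projective over $X_0 = \Spec H^0(X,\mO_X)$, and let $L \to X$ be an ample $G$-line bundle. Write $X^{\st} \subset X^{\sss}$ for the stable and semistable loci, and $\YY = X^{\sss}/G$ for the stack quotient, which we assume non-empty. Let $\ovl{I}_\YY$ be the stack of representable morphisms from $\mu_r$-gerbes to $\YY$, for $r \ge 1$. The {\em degree} of a map $u$ from a curve to $X/G$ is the degree of $u^*L$.

Suppose for the moment that $X^{\sss} = X^{\st}$, and that $X$ is projective or a vector space with proper moment map. Woodward \cite{qk2} proved that the stable affine gauged maps of a given class form a proper Deligne-Mumford stack with a virtual fundamental class. Push-forward under the evaluation $\ev_\infty$ to $\ovl{I}_\YY$ then defines the quantum Kirwan map \cite{qk3}. Gonz\'alez-Solis-Woodward \cite{gsw} gave an algebraic proof of properness. The hypothesis $X^{\sss} = X^{\st}$ is kept there and in later work, most recently Gonz\'alez \cite{gon}. It fails for every polarization in examples as basic as $SL_2$ acting on binary forms of even degree.

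Without this hypothesis, the constant maps already form a copy of the Artin stack $\YY$. So the property to ask for is that the morphism $\ev_\infty$ be proper and Deligne-Mumford. This is also what push-forward requires. Let $\ovl{\MM}^G_{n,1}(\bA,X)$ be the stack of all nodal affine gauged maps, recalled in Definition \ref{agm}.

\begin{main} \label{A}
For every $(G,X,L)$ and $n \ge 0$ there is an open substack $\ovl{\M}^G_{n,1}(\bA,X)$ of $\ovl{\MM}^G_{n,1}(\bA,X)$ with the following properties.
\begin{enumerate}
\item {\rm (Proper evaluation)} Its part of degree at most $c$ is of finite type for every $c$, and on this part $\ev_\infty$ is a proper Deligne-Mumford morphism to $\ovl{I}_\YY$.
\item {\rm (Comparison)} It contains every stable map that sends the locus of infinite scaling to $X^{\st}/G$, and every stable map with trivial bundle. If $X^{\sss} = X^{\st}$, it is the stack of all stable affine gauged maps.
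\item {\rm (Virtual class)} It carries a virtual fundamental class, equal to that of \cite{qk2} in the cases treated there.
\item {\rm (Classical limit)} Its part of degree zero is $\ovl{\M}_{n,1}(\bA) \times \YY$. The resulting quantum Kirwan map reduces at $q = 0$ to the restriction $H_G(X) \to H_G(X^{\sss})$.
\end{enumerate}
\end{main}

Scaled gauged maps have no point at infinity. For these we obtain a statement of the kind proved in \cite[Section 5.2]{qk2} for Mundet semistable maps.

\begin{main} \label{B}
Let $\Sigma$ be a smooth connected projective curve. The stack of nodal scaled gauged maps from $\Sigma$ to $X$ has an open substack $\ovl{\M}^G_{n,1}(\Sigma,X)$ with a virtual fundamental class, whose part of degree at most $c$ admits a proper Deligne-Mumford morphism to a finite type stack with good moduli space proper over $X_0 \qu G$. If $X^{\sss} = X^{\st}$, it is the stack of all stable scaled gauged maps.
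\end{main}

When $X^{\sss} = X^{\st}$, the linearization of the quantum Kirwan map respects quantum products \cite{qk3}. This part of the theory does not extend, whatever compactification and whatever deformation of the product on the quotient one uses.

\begin{main} \label{C}
Let $G = \C^\times$ act linearly on $X = \P^k$ with weights not all zero, let $L = \mO(1)$, and suppose $X^{\sss} \ne X^{\st}$. Let $H$ be the direct sum of the cohomology groups of any set of sectors of $\ovl{I}_\YY$ that includes $\YY$. For no $r \ge 1$ does the action of $H_G(X)$ on $H$ deform to a $\Q[[q^{1/r}]]$-linear action of the small quantum cohomology $QH_G(X)$ on $H[[q^{1/r}]]$.
\end{main}

The substacks in Theorems \ref{A} and \ref{B} depend on auxiliary choices when there are strictly semistable points, and we do not claim that the invariants are independent of these.

For a fixed smooth domain, strictly semistable objects were treated by Schmitt \cite{schmitt} and by Halpern-Leistner and Fernandez Herrero \cite{hlh}. The difficulty here is that a node may map to a point with infinite stabilizer. For maps from nodal curves, Di Lorenzo-Inchiostro \cite{dli} deal with this by enlarging the target, and Halpern-Leistner, Fernandez Herrero, Inchiostro and Stephens \cite{hhis} propose adding structure to the domain. We keep both unchanged, and insert chains of rational curves. This device goes back to Gieseker \cite{gies}, Nagaraj-Seshadri \cite{ns} and Kausz \cite{kausz}, and was brought into Gromov-Witten theory by Frenkel-Teleman-Tolland \cite{ftt}. Indexing bundles on twisted chains by the simplices of a fan is an idea of Martens-Thaddeus \cite{mt}; see also Solis \cite{solis}. The local description of sheaves by matrix factorizations is that of Faltings \cite{faltings}.

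To make $\ev_\infty$ proper, we turn the point at infinity into a node by attaching a framed rational curve. Any one-parameter group of automorphisms must then rotate some chain, and a generic polarization destabilizes the objects that have one. The main results we quote are Schmitt's Theorem \ref{schmitt} below, and the properness theorem of \cite{qk2}, \cite{gsw} for the scalar action of $\C^\times$ on a vector space. We work over $\C$, and cohomology and Chow groups have rational coefficients.

\section{Stacks of curves and bundles}

In this section we construct a smooth stack of vector bundles on twisted curves which is proper over the stack of torsion-free sheaves. Its chains are chosen so that a prescribed list of tensors is determined by their values away from the chains.

\subsection{Bundles on chains}

Fix $m \ge 1$ and write $\theta = (\theta^1,\ldots,\theta^m)$ for a point of $\R^m$. Let $\Xi$ be a finite $S_m$-invariant set of integral linear forms containing all $\theta^a$ and $\theta^a \pm \theta^b$. The hyperplanes $\{\chi = j\}$, for $0 \ne \chi \in \Xi$ and $j \in \Z$, cut $\R^m$ into compact rational polytopes. We call these and their faces {\em cells}, and the zero-dimensional cells {\em corners}. The decomposition is invariant under $-1$ and under $\Gamma = S_m \ltimes \Z^m$.

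A {\em type} is a sequence $\sigma = (\theta_0,\ldots,\theta_k)$ of barycenters of cells $\Pi_0 \supsetneq \ldots \supsetneq \Pi_k$, that is, a simplex of the barycentric subdivision. Let $r_i$ be the order of $\theta_i$ in $\Q^m/\Z^m$. There are finitely many types modulo $\Gamma$, a non-empty subsequence of a type is a type, and a corner can occur only as the last term. Since a type lies in a cell,
\begin{equation} \label{adapted}
\text{for each $\chi \in \Xi$, all $\chi(\theta_i)$ lie in one interval $[j,j+1]$, $j \in \Z$.}
\end{equation}

Let $\ovl{C} \to \fW$ be a family of nodal curves over a smooth Artin stack, whose dual graphs are rooted trees. We assume that the smoothing parameters of the nodes are locally part of a coordinate system. Each node has an {\em inner} branch, towards the root, and an {\em outer} branch. A {\em modification} is a morphism $\pi: C \to \ovl{C}$ from a twisted curve \cite{agv} which, on geometric fibers, is an isomorphism away from the nodes of $\ovl{C}$ and has over each node a chain
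$$ R = R_1 \cup \ldots \cup R_k $$
of twisted rational curves. We write $R_0$ for the outer branch, $R_{k+1}$ for the inner branch, and $p_i = R_i \cap R_{i+1}$. If $k = 0$ then $R$ means the gerbe $p_0$.

Modifications form a smooth Artin stack, by the deformation theory of twisted curves \cite{olsson}. Suppose that $p_i$ has order $r_i$ and smoothing parameter $t_i$. Then $\ovl{C}$ has local equation
$$ xy = \prod_{i=0}^k t_i^{r_i}, $$
where $x$ is a coordinate on the outer branch. Let $D_i$ be the part of the divisor $\{t_i = 0\}$ in the total space of $C$ that lies on the inner side of $p_i$. It is Cartier, and $\on{div}(x) = \sum r_i D_i$. For $\vartheta = (\vartheta_0,\ldots,\vartheta_k)$ with $r_i \vartheta_i \in \Z$, define near $R$
$$ \mO(\vartheta) = \mO\left( \sum r_i \vartheta_i D_i \right). $$
Adding the same integer to all $\vartheta_i$ does not change this line bundle. Its degree on $R_i$ is $\vartheta_i - \vartheta_{i-1}$. The order at $p_i$ of a section over $R_i$, measured on the coarse curve, is congruent to $\vartheta_i$ modulo $\Z$.

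\begin{lemma} \label{vanish} {\rm (Vanishing on chains)}
Suppose that all $\vartheta_i$ lie in one interval $[j,j+1]$ with $j \in \Z$. Then a section of $\mO(\vartheta)|_R$ vanishing at $p_0$ and $p_k$ is zero, and $H^1(R,\mO(\vartheta)) = 0$.
\end{lemma}

\begin{proof}
We may assume $j = 0$ and $k \ge 1$. Given a non-zero section vanishing at both ends, let $R_{i+1} \cup \ldots \cup R_l$ be a maximal subchain on which it is generically non-zero. It vanishes at $p_i$ and $p_l$. Its order at $p_l$ is positive and congruent to $\vartheta_l \le 1$, so is at least $\vartheta_l$. Hence the degree $\vartheta_l - \vartheta_i$ of the subchain exceeds $\vartheta_l$, contradicting $\vartheta_i \ge 0$. Since $\omega_R \cong \mO(-p_0-p_k)$, the second claim follows from the first, applied to $-\vartheta$, by Serre duality.
\end{proof}

\begin{definition} {\rm (Chain bundles)}
A {\em chain bundle} is a modification $\pi: C \to \ovl{C}$ with a rank $m$ vector bundle $E \to C$ satisfying the following condition. For each node of each geometric fiber of $\ovl{C}$ there is a type $\sigma = (\theta_0,\ldots,\theta_k)$ such that $p_i$ has order $r_i$ and $E|_R$ is isomorphic to the restriction of
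$$ E_\sigma = \bigoplus_{a=1}^m \mO(\theta_0^a,\ldots,\theta_k^a). $$
\end{definition}

\begin{lemma} \label{local} {\rm (Local form)}
Chain bundles form an open substack $\fB$ of the smooth stack of modifications with vector bundle. On $\fB$ one has $E \cong E_\sigma$ over an \'etale neighborhood of a node of type $\sigma$. The sheaf $\eE = \pi_* E$ is flat with torsion-free fibers, its formation commutes with base change, and $\eE^\vee = \pi_*(E^\vee)$. If $\sigma \subset [0,1]^m$, then locally
\begin{equation} \label{mf}
\eE \cong \bigoplus_a x^{-1}(x,\beta_a), \quad \text{where} \quad
\alpha_a = \prod_i t_i^{r_i \theta_i^a}, \quad \beta_a = \prod_i t_i^{r_i (1 - \theta_i^a)} .
\end{equation}
\end{lemma}

\begin{proof}
Work on a smooth chart centered at a chain bundle, and let $H = E_\sigma^\vee \otimes E$. On the central fiber, the kernel of $H \to H|_R$ is supported on $R_0 \cup R_{k+1}$ and so has no higher direct image. Hence sections of $H|_R$ extend to the central fiber near $R$. Moreover $R^1 \pi_* H = 0$ there, by \eqref{adapted} and Lemma \ref{vanish}. By cohomology and base change \cite[Corollary 1.5]{knudsen}, the isomorphism $E_\sigma|_R \cong E|_R$ extends over an \'etale neighborhood of the node. The types of nearby fibers are therefore subsequences of $\sigma$, which proves openness. The same vanishing for $E$ and $E^\vee$ gives flatness and compatibility with base change.

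The total spaces of $C$ and $\ovl{C}$ over the chart are normal, and $\pi$ is an isomorphism outside codimension two in both. So $\pi_* E$ and $\pi_*(E^\vee)$ are reflexive and dual to each other. The module $x^{-1}(x,\beta_a)$ has generators $e_1 = 1$, $e_2 = \beta_a/x$ and relations
\begin{equation} \label{relations}
x e_2 = \beta_a e_1, \qquad y e_1 = \alpha_a e_2 .
\end{equation}
This is a matrix factorization of $xy - \alpha_a\beta_a$, so the module is reflexive with torsion-free fibers. It equals $\mO$ where $x \ne 0$ and $\alpha_a^{-1} \mO$ where $y \ne 0$, as does the $a$-th summand of $E_\sigma$. This proves \eqref{mf}.
\end{proof}

\subsection{Properness over the stack of sheaves}

Let $\fS$ be the stack of torsion-free sheaves of rank $m$ on the fibers of $\ovl{C} \to \fW$.

\begin{proposition} \label{Bproper}
The morphism $\pi_*: \fB \to \fS$ is proper and Deligne-Mumford.
\end{proposition}

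\begin{proof}
Let $\eE_v \subset \eE$ be the subsheaf supported on a component of $\ovl{C}$. The push-forward of the restriction of $E$ to the corresponding component of $C$ lies between $\eE_v$ and its twist by the nodes. As there are finitely many types, the morphism is of finite type. Its relative stabilizers are affine, so it is Deligne-Mumford once it is separated.

Smooth curves are dense in $\fB$. It therefore suffices to check the valuative criteria for families with smooth generic fiber \cite[Tags 0CQM, 0E95]{stacks}. Let $(\ovl{C},\eE)$ be such a family over $\Bbbk[[t]]$, with $\Bbbk$ algebraically closed. The problem is \'etale local at each node $xy = t^\ell$. The reflexive pull-back of $\eE$ to the regular $\mu_\ell$-cover of this singularity is free, and splits into characters. Hence
$$ \eE \cong \bigoplus_a x^{-1}\big(x, t^{\ell(1-\theta^a)}\big) $$
for some $\theta \in [0,1]^m$, and $\eE$ determines $\theta$ up to $\Gamma$. There are a unique type $\sigma$ and unique positive rational numbers $\ell_i$ with
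\begin{equation} \label{bary}
\ell = \sum \ell_i, \qquad \ell \theta = \sum \ell_i \theta_i .
\end{equation}

{\em Existence.} After a ramified base change, each $\ell_i/r_i$ is an integer. Pull back the local model $(C,E_\sigma)$ by $t_i \mapsto t^{\ell_i/r_i}$. By \eqref{mf} its push-forward is isomorphic to $\eE$. So it glues to $(\ovl{C},\eE)$ away from the node.

{\em Uniqueness.} By \eqref{mf}, the type of any lift and the valuations $\ell_i$ of its parameters $t_i^{r_i}$ satisfy \eqref{bary}, after applying an element of $\Gamma$. The $\ell_i$ determine the coarse curve as a partial resolution of $xy = t^\ell$, and the $r_i$ determine the twisted curve. So two lifts $E,E'$ live on the same curve, have the same type, and are identified away from $R$ by a section $h$ of $E^\vee \otimes E'$.

Let $j \ge 0$ be minimal such that $t^j h$ is regular. If $j > 0$, the reduction of $t^j h$ modulo $t$ is a non-zero section over $R$ vanishing at $p_0$ and $p_k$. This contradicts \eqref{adapted} and Lemma \ref{vanish}. So $h$ is regular, and likewise $h^{-1}$.
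\end{proof}

\subsection{Line bundles detecting rotations}

Now let $\fW$ be the stack of genus zero nodal curves with one marking, which determines the root, and with non-negative integer weights on the components adding up to $D$. It is \'etale over the stack of marked nodal curves \cite{costello}. The {\em weight} $\wt(e)$ of a node $e$ is the total weight on its outer side.

Locally on $\fS$, let $Q_e$ be the push-forward to $\fS$ of the restriction of $\eE$ to the subscheme $x = y = 0$ at the node $e$. The products of Fitting ideals
$$ J_{l,j} = \prod_{\wt(e) = l} \on{Fitt}_{2m-j}(Q_e), \qquad (l,j) \in I := \{0,\ldots,D\} \times \{1,\ldots,2m\}, $$
are globally defined ideal sheaves on $\fS$. We say that an action of $\C^\times$ {\em rotates} a chain if it is non-trivial on the coarse space of the chain.

\begin{lemma} \label{rotate}
The ideals $\NN_{l,j} = J_{l,j} \mO_{\fB}$ are invertible. Suppose that $\C^\times$ acts by automorphisms of a chain bundle, trivially on $\ovl{C}$. Then its weight on the fiber of $\NN_{l,j}$ is $\sum_{\wt(e) = l} \nu_j(e)$, where the vector $\nu(e) \in \Q^{2m}$ is non-zero if and only if the chain over $e$ is rotated.
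\end{lemma}

\begin{proof}
Take the type at $e$ in $[0,1]^m$. By \eqref{relations}, $Q_e$ pulls back to $\bigoplus_a \mO/(\alpha_a) \oplus \mO/(\beta_a)$. Let $f_j(\theta)$ be the sum of the $j$ smallest of the $2m$ numbers $\theta^a, 1 - \theta^a$. These numbers can be ordered in the same way at all points of a cell. So $f_j$ is affine on the cell, and $\on{Fitt}_{2m-j}$ is generated by the monomial $\prod_i t_i^{r_i f_j(\theta_i)}$.

Let $n_i$ be the weight of $t_i^{r_i}$, that is, the sum of the weights on the two cotangent lines of the coarse curve at $p_i$. Then $\nu(e) = \sum n_i f(\theta_i)$, where $f = (f_1,\ldots,f_{2m})$. The two cotangent weights on each $R_i$, $1 \le i \le k$, are opposite, and those on $R_0$ and $R_{k+1}$ vanish. Hence $\sum n_i = 0$, and all $n_i$ vanish exactly when the chain is not rotated. The map $f$ is finite-to-one, hence injective on the simplex $\sigma$, where it is affine. So the $f(\theta_i)$ are affinely independent, which proves the claim.
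\end{proof}

\section{Stable gauged maps}

In this section we prove parts (a) and (b) of Theorem \ref{A}. We factor the evaluation map through a stack of quasimaps on chains and a stack of decorated sheaves, and apply geometric invariant theory to the latter.

\subsection{Affine gauged maps}

The following is the definition in \cite[Section 5.4]{qk2}, \cite{gsw}, with the quotient understood as the stack $\YY$.

\begin{definition} \label{agm} {\rm (Nodal affine gauged maps)}
An object of $\ovl{\MM}^G_{n,1}(\bA,X)$ consists of the following data.
\begin{enumerate}
\item (Curve) A genus zero twisted curve $\hat{C}$ with markings $z_0,\ldots,z_n$, rooted at $z_0$.
\item (Scaling) A section $\lambda$ of $\P(\omega_{\hat{C}}(z_0) \oplus \mO)$, infinite along $z_0$ and finite at $z_1,\ldots,z_n$. Each component of a geometric fiber is {\em infinite} ($\lambda \equiv \infty$), {\em zero} ($\lambda \equiv 0$), or {\em finite} ($\lambda$ is a one-form whose divisor is a double pole at the inner special point). A path leaving $z_0$ meets first the infinite components, then at most one finite component, then the zero components. Stacky points occur only where $\lambda = \infty$.
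\item (Map) A representable morphism $u: \hat{C} \to X/G$ that sends $\lambda^{-1}(\infty)$ to $\YY$, and whose $G$-bundle is trivial on the zero components.
\end{enumerate}
The map is {\em stable} if each component of degree zero has at least three special points, or is finite and has two. The morphism $\ev_\infty$ is restriction to the gerbe $z_0$.
\end{definition}

Every component has non-negative degree, because it either meets $u^{-1}(\YY)$ or carries the trivial bundle. When $X^{\sss} = X^{\st}$, a component of degree zero has zero homology class, and stability is the condition of \cite{qk2}.

We fix the auxiliary data. Let $A = \Spec \bigoplus_k H^0(X,L^k)$. After replacing $L$ by a power, $\C[A]$ is generated in degrees at most one, and $\C[A]^G$ is generated over its part of degree zero by sections $s_0,\ldots,s_N$ of $L$. Thus $X^{\sss}$ is the locus where $s = (s_0,\ldots,s_N)$ is non-zero. Choose an embedding $G \subset SL(V)$, $V = \C^m$, and put
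$$ \hat{X}^{\sss} = GL(V) \times_G X^{\sss}, \qquad \hat{A} = GL(V) \times_G A .$$
The variety $\hat{A}$ is affine. Choose a $GL(V) \times \C^\times$-equivariant closed embedding
$$ \hat{A} \subset W = \bigoplus_\iota \Hom(V^{\otimes a_\iota} \otimes (V^\vee)^{\otimes b_\iota}, \C), $$
where $\C^\times$ has weight $c_\iota \ge 0$ on the $\iota$-th summand. Finally choose $\Xi$ to contain the weights of $W$.

A {\em quasimap} is a map from a curve to $A/(G \times \C^\times) = \hat{A}/(GL(V) \times \C^\times)$. It consists of a vector bundle $E$, a line bundle $\LL$, and tensors
$$ \ti{u}_\iota: E^{\otimes a_\iota} \otimes (E^\vee)^{\otimes b_\iota} \to \LL^{c_\iota} $$
such that $\ti{u} = (\ti{u}_\iota)$ takes values in $\hat{A}$.

Call $g \in GL(V)$ a {\em corner element} if it is conjugate to $\exp(2\pi i \theta)$ for a corner $\theta$. There are finitely many up to conjugacy. Let $g$ be one, of order $r$ and with centralizer $Z_g$. The quotient $\hat{X}^{\sss,g}/(Z_g/\langle g \rangle)$ of the fixed locus is an open and closed substack of $\ovl{I}_\YY$. Pulling back $\ev_\infty$ to $\hat{X}^{\sss,g}$ amounts to adding a {\em framing}: a section of the gerbe $z_0$, and an identification of the fiber of $E$ with $V$ under which the holonomy is $g$.

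For each eigenspace $V_\zeta$ of $g$, let $N_\zeta$ be the line bundle of degree in $[0,1)$ on the weighted projective line $\P[1,r]$ whose holonomy matches $\zeta$ at a balanced node, with its fiber at the stacky point trivialized. Set $E_{\rm cap} = \bigoplus V_\zeta \otimes N_\zeta$. A framed curve with bundle can be glued along $z_0$ to the {\em cap} $(\P[1,r],E_{\rm cap})$. We denote capped curves by a superscript $+$, and root them at a fixed marking on the cap.

\begin{definition} \label{adm} {\rm (Admissible maps)}
A {\em bridge} is an infinite component of degree zero with exactly two special points. Let $C$ be obtained from $\hat{C}$ by contracting the zero components; the bundle $E$ descends to it. Let $\ovl{C}$ be obtained from the coarse space of $C$ by contracting the bridges. The map is {\em admissible} if
\begin{enumerate}
\item every component other than a bridge satisfies the stability condition;
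\item the holonomy at $z_0$ is a corner element, and $(C^+ \to \ovl{C}^+,E)$ is a chain bundle.
\end{enumerate}
\end{definition}

A component violating (a) specializes to a tree of degree zero that contains such a component. So (a) is open, and admissibility is open by Lemma \ref{local}. Let $\fA$ be the stack of framed admissible maps with holonomy $g$ and degree $D - n$. Here $D$ is a positive integer, since by (a) there are no admissible maps with $D = 0$.

\subsection{Contracting the zero components} \label{contract}

Let $B$ be the stack of stable unmarked affine gauged maps of degree $D$ to $\C^{N+1}/\C^\times$. Its objects are tuples $(\ovl{C},z_0,\lambda,\LL,s)$ with $s \in H^0(\LL)^{N+1}$ nowhere zero on $\lambda^{-1}(\infty)$. They have no zero components or stacky points. By \cite[Section 5.4]{qk2}, or \cite[Theorem 1.1]{gsw}, $B$ is a proper Deligne-Mumford stack. (To apply the second reference, compactify $\C^{N+1}$ to $\P^{N+1}$ and take the class of degree zero on the hyperplane at infinity.) Hence
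$$ S = B \times_{\P^N} \hat{X}^{\sss,g} $$
is proper and Deligne-Mumford over $\hat{X}^{\sss,g}$. Over $S$, the point $x$ of $\hat{X}^{\sss,g}$ has a unique lift $\ti{x}$ to the twist of $\hat{A}$ by $\LL_{z_0}$ such that $s(\ti{x}) = s(z_0)$.

Let $\fG \to S$ be the stack of the following data: a marked twisted curve $\pi: C \to \ovl{C}$ with a framed bundle $E$ such that $(C^+,E)$ is a chain bundle over $\ovl{C}^+$, and a quasimap $(E,\pi^*\LL,\ti{u})$ on $C$ with
$$ s(\ti{u}) = \pi^* s, \qquad \ti{u}(z_0) = \ti{x}. $$

Givental's contraction \cite{givental} gives a morphism $\fA \to \fG$, as follows. The nodes with $\lambda = 0$ form an open and closed part of the singular locus of a family. For such a node $e$, let $T_e$ be the divisor of the universal nodal curve lying on its outer side, and $d_e$ the degree of $u$ on that side. The line bundle $u^*L(\sum d_e T_e)$ has degree zero on each zero component, so it descends to $C$. So does the tautological map to the cone $A$, multiplied by the canonical section of $\mO(\sum d_e T_e)$. We multiply further by the canonical section of $\mO(z_1 + \ldots + z_n)$ on $C$, and obtain a quasimap $\ti{u}$ of degree $D$.

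The scaling descends to $C$, since it is a regular one-form near the contracted trees. Near $\lambda^{-1}(\infty)$, the line bundle and $s(\ti{u})$ are given by a morphism to $\P^N$ that is constant on bridges. So they descend to $\ovl{C}$. The scaling does too, because $\omega_C(z_0) = \pi^* \omega_{\ovl{C}}(z_0)$. By Definition \ref{adm}(a), the result lies in $B$.

\begin{lemma} \label{bubbles}
The morphism $\fA \to \fG$ is proper and Deligne-Mumford.
\end{lemma}

\begin{proof}
Take a family in $\fG$. The quasimap determines a $G$-bundle $P \to C$ and a section of $P(X_0)$. Let $\mathcal{P}$ be the coarse space of the part of $P(X)$ over this section; it is locally projective over the base. The zero locus $\Delta \subset C$ of $s$ is finite over the base, and consists of smooth points with finite scaling. Away from $\Delta$, the quasimap defines a section $u$ of $P(X)$. A lift to $\fA$ is determined by an $n$-marked Kontsevich stable map to $\mathcal{P}$ of fixed degree, which equals $u$ away from $\Delta$ and has its markings over $\Delta$. By the corresponding facts for stable maps \cite{fp}, the morphism is of finite type, separated and Deligne-Mumford.

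Now let the base be a discrete valuation ring, with a lift at the generic point. After base change, take its limit as a stable map to $\mathcal{P}$. The image of the limit is the closure of the generic image, and so is the section $u$ over the complement of $\Delta$. A tree contracted to a point of that complement would be constant, unmarked, and attached at no more than two points. By stability there is none. So the limit differs from $C$ only by rational trees attached over $\Delta$. Restoring the stack structure, and pulling back $P$ and $\lambda$, gives a family in $\fA$. Its quasimap agrees with the given one outside finitely many regular points of the surface $C$, and therefore everywhere.
\end{proof}

Weighting each component by the degree of $\LL$, and the cap by zero, the curve $\ovl{C}^+$ defines a morphism $S \to \fW$. In a stable object of $B$, every component with at most two special points has positive degree. Consequently
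\begin{equation} \label{decrease}
\text{the weights of nodes strictly decrease along any path leaving the cap.}
\end{equation}

\subsection{Decorated sheaves}

Let $\mathfrak{T} \to S$ be the stack of torsion-free sheaves $\eE$ of rank $m$ on $\ovl{C}^+$, with homomorphisms
\begin{equation} \label{tensors}
\eE^{\otimes a_\iota} \otimes (\eE^\vee)^{\otimes b_\iota} \to \LL^{c_\iota}, \qquad
\eE \to \pi_* E_{\rm cap}, \qquad \eE^\vee \to \pi_*(E_{\rm cap}^\vee).
\end{equation}
The targets are extended by zero from $\ovl{C}$ or from the cap. By Lemma \ref{local}, push-forward defines a morphism $\fG \to \mathfrak{T}$.

\begin{proposition} \label{Gproper}
The morphism $\fG \to \mathfrak{T}$ is proper and Deligne-Mumford.
\end{proposition}

\begin{proof}
Let $\fB' \subset \fB \times_\fW S$ be the locus where the chain next to the cap has a node with holonomy conjugate to $g$. Since a corner occurs only as the last term of a type, $\fB'$ is locally either empty or the locus $t_k = 0$. We give it this structure of closed substack. Over $\fB'$ the modified curve is the union of a flat family $C$ and $\P[1,r]$.

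An object of $\fG$ is then the same as an object of $\fB'$ together with homomorphisms $\phi: E \to E_{\rm cap}$ and $\phi': E^\vee \to E_{\rm cap}^\vee$ on the cap, and tensors $\ti{u}_\iota$ on $C$, subject to the closed conditions
$$ \phi' = (\phi^\vee)^{-1}, \qquad \ti{u} \in \hat{A}, \qquad s(\ti{u}) = \pi^* s, \qquad \phi(\ti{u}(z_0)) = \ti{x}. $$

Each of the spaces of homomorphisms involved is of the form $\Spec \on{Sym} Q$, with $Q$ a coherent sheaf on the base. By Nakayama's lemma, a linear morphism of such spaces that is injective on geometric fibers is a closed immersion. This applies to the push-forward of $(\phi,\phi')$. It also applies to the morphism
$$ \ti{u} \mapsto (\pi_* \ti{u}, \ti{u}(z_0)). $$
Indeed, an element of the kernel vanishes off the chains and at both ends of each chain. It is zero by Lemma \ref{vanish}, because $\Xi$ contains the weights of $W$. Since $\ti{u}(z_0) = \phi^{-1}(\ti{x})$ is prescribed, $\fG \to \fB' \times_{\fS \times_\fW S} \mathfrak{T}$ is a closed immersion. Now apply Proposition \ref{Bproper}.
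\end{proof}

Let $\TT \subset \mathfrak{T}$ be the scheme-theoretic image of $\fG$; the morphism $\fG \to \TT$ is surjective. A {\em filtration} of a geometric point of $\TT$ is a finite decreasing filtration $(\eE_{\ge w})_{w \in \Z}$ with torsion-free quotients, such that at each generic point of $\ovl{C}^+$ the tensors \eqref{tensors} lie in the non-negative part of the induced filtration. Its {\em weight} is
\begin{equation} \label{weight}
\mu = \sum_w w \, \chi(\gr_w \eE) = \sum_{w > 0} \chi(\eE_{\ge w}) - \sum_{w \le 0} \chi(\eE/\eE_{\ge w}).
\end{equation}
Let $\TT^{\sss}$ be the locus where every filtration has $\mu \le 0$.

Because of $\phi$ and $\phi'$, every filtration is trivial on the cap. At a generic point of $\ovl{C}$, it is given by a one-parameter subgroup of $GL(V)$ under which $\ti{u}$ has a limit in $\hat{A}$. Since $G \subset SL(V)$, the determinant is a nowhere zero semi-invariant on $\hat{A}$. So this one-parameter subgroup lies in $SL(V)$; we say that filtrations are {\em traceless}.

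\begin{theorem} \label{schmitt} {\rm (Schmitt \cite[Section 2.8]{schmitt})}
Let $U$ be a representation of $GL_M$, and $p,\delta$ integers. Consider the stack $\mathfrak{H}$ of pairs $(F,\Phi)$, where $F \to \P^1$ is a vector bundle of rank $M$ and degree $\delta$, and $\Phi \in H^0(U(F) \otimes \mO(p))$. Call a pair semistable if
$$ \sum_w w \left( \deg \gr_w F - \frac{\delta}{M} \on{rk} \gr_w F \right) \le 0 $$
for every decreasing filtration by subbundles with $\Phi \in U(F)_{\ge 0} \otimes \mO(p)$. The semistable pairs form an open substack of finite type with a good moduli space, given by geometric invariant theory. The Hitchin morphism, which evaluates homogeneous generators of $\C[U]^{GL_M}$ on $\Phi$, is a proper morphism from this moduli space to an affine space.
\end{theorem}

\begin{proposition} \label{Tproper}
The locus $\TT^{\sss}$ is open and of finite type. It has a good moduli space $T$ relative to $S$, and $T \to S$ is proper.
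\end{proposition}

\begin{proof}
Good moduli spaces are unique and commute with base change \cite{alper}, so we may replace $S$ by a small affine \'etale chart. Choose a finite flat morphism $f: \ovl{C}^+ \to \P^1 \times S$. A sheaf $\eE$ is the same as the vector bundle $F = f_* \eE$ with its $f_* \mO$-module structure, and $F^\vee = f_*(\eE^\vee \otimes \omega_f)$. The degree of $F$ is constant on $\TT$, since $\det E$ is trivial on $C$.

Twist \eqref{tensors} by the appropriate powers of $\omega_f$ and push forward. Then the tensors and the module structure become homomorphisms from tensor products of $F$ and $F^\vee$ to fixed vector bundles on $\P^1 \times S$. Embed the latter as subbundles of sums of copies of $\mO(p)$. The module axioms and $f_*\mO$-linearity are closed conditions, so we obtain a closed immersion
$$ \TT \subset S \times \mathfrak{H} $$
for a suitable $U$. Filtrations of $(F,\Phi)$ are by submodules, and so are the same as filtrations of the point of $\TT$. As they are traceless, the sum in Theorem \ref{schmitt} equals $\mu$. Hence $\TT^{\sss}$ is open and of finite type, and its good moduli space $T$ is proper over the product of $S$ with the Hitchin base.

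It remains to check the following. Given a discrete valuation ring over $S$ with fraction field $K$, and a point of $\fG(K)$, the Hitchin invariants are integral. They are sections of line bundles on $\P^1_K$, so it suffices to test at the generic point of the special fiber of $\P^1$. There $f$ is \'etale. After extending the valued field $K(\P^1)$, the bundle $F$ splits into $m$-dimensional summands, each carrying either a frame or a point of $\hat{A}$.

The invariants of such a point are integral. Those of degree one are $s$. Those of degree zero are constant along the curve, so they are the invariants of $x$. Since $\hat{A}/GL(V) \to A \qu G$ is universally closed \cite[Theorem 4.16]{alper}, each summand has, after a further extension, a basis in which its tensors are integral. So $\Phi$ is integral in some basis of $F$, and its invariants are integral.
\end{proof}

\subsection{Generic stability}

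Let $\fG^{\sss}$ be the inverse image of $\TT^{\sss}$. By Lemma \ref{rotate} and Proposition \ref{Gproper}, there is a proper Deligne-Mumford morphism
$$ \fG^{\sss} \to \TT^{\sss} \times_\fS \prod_{(l,j) \in I} \P(J_{l,j}), $$
where the product is over $\fS$, under which the bundles $\mO(1)$ pull back to the $\NN_{l,j}$. Let $\ZZ$ be its image. For $\epsilon \in \Z_{>0}^I$, the line bundle $\mO(\epsilon)$ is ample on $\ZZ$ relative to $\TT^{\sss}$.

Let $\ZZ(\epsilon)$ be the semistable locus. It consists of the points at which some section of a positive power of $\mO(\epsilon)$, defined locally over $T$, is non-zero. By geometric invariant theory, $\ZZ(\epsilon)$ has a good moduli space which is projective over $T$.

For $\xi \in \fG^{\sss}(\C)$, the action of $\Aut(\xi)$ on the fibers of the $\NN_{l,j}$ gives a homomorphism to $(\C^\times)^I$. Let $\Lambda_\xi$ be the identity component of its image. Subgroups of a torus do not deform. So this subtorus is constant on a dense open subset of any variety mapping to $\fG^{\sss}$, and by Noetherian induction only finitely many subtori occur. Choose $\epsilon$ so that, as a character, it is non-trivial on each non-trivial $\Lambda_\xi$.

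\begin{proposition} \label{generic}
The stack $\ZZ(\epsilon)$ is Deligne-Mumford and proper over $T$.
\end{proposition}

\begin{proof}
It suffices to show that all stabilizers are finite, since the morphism to the good moduli space is then proper. If not, some closed point has infinite reductive stabilizer, which contains $\C^\times$. The fiber of $\fG^{\sss}$ over this point is a non-empty proper Deligne-Mumford stack, so it has a fixed point. Passing to a finite cover of $\C^\times$, we obtain $\xi \in \fG^{\sss}(\C)$ over $\ZZ(\epsilon)$ and a non-trivial homomorphism $\C^\times \to \Aut(\xi)$. A section of a power of $\mO(\epsilon)$ is non-zero at $\xi$, so $\Lambda_\xi$ is trivial by the choice of $\epsilon$.

Since $S$ is Deligne-Mumford, $\C^\times$ acts trivially on $\ovl{C}^+$. On a connected subcurve of $C^+$ containing no rotated component, its weights on $E$ are constant. They vanish on the cap, because of the framing. As the action is non-trivial, some chain is rotated.

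Choose a rotated chain, over a node $e$, with no rotated chain between it and the cap. On the inner branch at $e$, the action is trivial on both the curve and the bundle. We may therefore keep the action on this chain and everything on its outer side, and replace it by the trivial action elsewhere. After a finite cover, this is another homomorphism $\C^\times \to \Aut(\xi)$. By \eqref{decrease}, the only node of weight $\wt(e)$ whose chain it rotates is $e$. By Lemma \ref{rotate}, it acts non-trivially on some $\NN_{\wt(e),j}$. This contradicts the triviality of $\Lambda_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm (a)}]
Let $\fA(\epsilon) \subset \fA$ be the inverse image of $\ZZ(\epsilon)$. By Lemma \ref{bubbles} and Propositions \ref{Gproper}, \ref{Tproper} and \ref{generic}, each morphism in
$$ \fA(\epsilon) \to \ZZ(\epsilon) \to T \to S \to \hat{X}^{\sss,g} $$
is proper and Deligne-Mumford. The group $Z_g$ of changes of framing acts on $E_{\rm cap}$. Hence it acts on $S$, $\fG$, $\TT$ and $\ZZ$, compatibly with the morphisms to $\fS$, and it preserves $\ZZ(\epsilon)$. So $\fA(\epsilon)$ is the pull-back of an open substack of $\ovl{\MM}^G_{n,1}(\bA,X)$.

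Define $\ovl{\M}^G_{n,1}(\bA,X)$ as the union of these substacks, over all $D$ and the finitely many conjugacy classes of corner elements $g$. The properties claimed for $\ev_\infty$ may be checked on the smooth charts $\hat{X}^{\sss,g}$ of $\ovl{I}_\YY$, where we have just proved them.
\end{proof}

\begin{lemma} \label{strict}
An admissible map lies in $\ovl{\M}^G_{n,1}(\bA,X)$ if every non-trivial filtration of its image in $\TT$ has $\mu < 0$.
\end{lemma}

\begin{proof}
The image lies in $\TT^{\sss}$. A filtration with semistable associated graded has $\mu = 0$, since the grading may be reversed. So the image has no non-trivial one-parameter degeneration in $\TT^{\sss}$. Since $\ZZ \to \TT^{\sss}$ is projective, the same holds for the points of $\ZZ$ above it. They are semistable by the Hilbert-Mumford criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm (b)}]
Consider a stable map sending $\lambda^{-1}(\infty)$ to $X^{\st}/G$. It has no bridges. The holonomy $\exp(2\pi i\theta)$ at $z_0$, or at a node of $C$, fixes a point of $\hat{A} \subset W$ with finite stabilizer. The weights occurring in this point are integral on $\theta$, and they span, as otherwise a subtorus would fix the point. So $\theta$ is a corner and the map is admissible. At each generic point of $C$, the value of $\ti{u}$ has closed orbit and finite stabilizer. So there is no non-trivial filtration, and Lemma \ref{strict} applies.

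A stable map with trivial bundle is admissible, with $g = 1$ and $\eE = \mO^m$. For $w > 0$, the subsheaf $\eE_{\ge w}$ vanishes on the cap, so it has no sections and $\chi(\eE_{\ge w}) \le 0$. A non-zero quotient of $\mO^m$ on a genus zero curve has $\chi > 0$. A non-trivial traceless filtration has $\eE/\eE_{\ge 0} \ne 0$. So $\mu < 0$ by \eqref{weight}, and Lemma \ref{strict} applies again.

Finally suppose $X^{\sss} = X^{\st}$. All stable maps are included, by the first paragraph. A bridge would map to the classifying stack of a finite group, so all summands of $E$ would have degree zero on it. In a chain bundle these degrees are the entries of $\theta_i - \theta_{i-1} \ne 0$. So admissible maps have no bridges, and are stable.
\end{proof}

\begin{example} {\rm (Bridges do occur)}
Let $\C^\times$ act on $\P^1$ with weights $(0,1)$, so that $X^{\sss} = \C$. The maps $u(z) = a + c/z$, with trivial bundle and scaling $dz$, lie in $\ovl{\M}^G_{0,1}(\bA,X)$. Fix $a$ and the framing, and let $c \to \infty$. Here $B$ is a point. A limit without bridges would again be a framed map from $\P^1$ with trivial bundle, forcing $c$ to stay bounded. So the limit has a bridge at $z_0$.
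\end{example}

\subsection{Scaled gauged maps}

A nodal scaled gauged map \cite[Section 5.5]{qk2} has as domain a twisted curve $\hat{C} \to \Sigma$, consisting of a principal component with coarse space $\Sigma$ and attached rational trees. The scaling is a section of $\P(\omega_{\hat{C}/\Sigma} \oplus \mO)$. The principal component replaces $z_0$ as the root, and its scaling may be zero, finite or infinite. The other components are subject to the conditions of Definition \ref{agm}. We impose the large area condition in the form that the generic point of the principal component maps to $\YY$.

\begin{proof}[Proof of Theorem \ref{B}]
Define admissible maps as in Definition \ref{adm}, with no cap and no framing, and without contracting the principal component. Take for $\fW$ the smooth stack of nodal curves parametrized by $\Sigma$. Take for $B$ the stack of stable unmarked scaled gauged maps of degree $D \ge 0$ from $\Sigma$ to $\C^{N+1}/\C^\times$, which is proper by \cite[Theorem 1.1]{gsw}. Put $S = B \times (X_0 \qu G)$. In the definition of $\fG$, replace the condition at $z_0$ by the requirement that the invariants of $\ti{u}$ of degree zero be the given point of $X_0 \qu G$.

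Section \ref{contract} applies with $\omega_{C/\Sigma}$ in place of $\omega_C(z_0)$. Proposition \ref{Gproper} holds with $\fB' = \fB \times_\fW S$, since $\ti{u} \mapsto \pi_* \ti{u}$ is now injective by itself. The proof of Proposition \ref{Tproper} does not use the genus or the presence of the cap. Let $\ovl{\M}^G_{n,1}(\Sigma,X)$ be the inverse image of $\TT^{\sss}$, for all $D$. It is proper and Deligne-Mumford over $\TT^{\sss}$. The coarse space of $T$ is a good moduli space for $\TT^{\sss}$, proper over $X_0 \qu G$. When $X^{\sss} = X^{\st}$, the first and last paragraphs of the proof of Theorem \ref{A}(b) identify our stack with that of stable maps. The virtual class is constructed in Section \ref{vfc}.
\end{proof}

\section{Virtual fundamental classes}

In this section we define the quantum Kirwan map, compute its classical limit, and prove Theorem \ref{C}.

\subsection{The virtual class and the quantum Kirwan map} \label{vfc}

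Let $\M$ be the part of class $d \in H_2^G(X,\Q)$ of either of our stacks. Let $\mathfrak{P}$ be the stack of twisted scaled curves with a $G$-bundle. It is smooth over the stack of twisted scaled curves, and so inherits the fundamental class of that stack used in \cite[Section 6]{qk2}.

Because $\M$ is open in the stack of all nodal gauged maps, it is open in the space of sections of $P(X)$ over the universal curve $p$ of $\mathfrak{P}$. So $\M \to \mathfrak{P}$ is representable, and has the perfect relative obstruction theory $(Rp_* u^* P(TX))^\vee$ of Behrend-Fantechi \cite{bf}. Let $[\M]$ be the virtual pull-back \cite{manolache} of $[\mathfrak{P}]$. In \cite{qk2}, the theory $(Rp_* u^* T(X/G))^\vee$ relative to the stack of curves is used instead. The two give the same class, by functoriality of virtual pull-back and smoothness of $\mathfrak{P}$ over that stack. This proves Theorem \ref{A}(c) and completes the proof of Theorem \ref{B}.

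In the affine case, each sector of $\M$ is the quotient by $Z_g/\langle g \rangle$ of a Deligne-Mumford stack that is proper over the smooth scheme $\hat{X}^{\sss,g}$. So equivariant proper push-forward and Poincar\'e duality are available.

\begin{definition} {\rm (Quantum Kirwan map)}
For $\alpha \in H_G(X)$, let
$$ \kappa_X^G(\alpha) = \sum_{n,d} \frac{q^d}{n!} \, \ev_{\infty,*} \left( \ev_1^* \alpha \cdots \ev_n^* \alpha \cap [\ovl{\M}^G_{n,1}(\bA,X,d)] \right). $$
This is a formal series with coefficients in $H(\ovl{I}_\YY)$. By Theorem \ref{A}(a), for each $n$ it has finitely many terms below any given degree.
\end{definition}

\begin{proof}[Proof of Theorem \ref{A}{\rm (d)}]
Consider a map of degree zero in $\ovl{\M}^G_{n,1}(\bA,X)$. An invariant section that is non-zero at $z_0$ vanishes nowhere. So, apart from the factor coming from the markings, $\ti{u}$ is a section of the untwisted bundle $W(E)$.

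We show, working inwards from the leaves, that $E$ is trivial and there are no bridges. Let $C_v$ be a component of $C$ other than a bridge, and suppose the claim holds for everything on its outer side. Then $C_v = \P[1,r_0]$, with inner special point $p_0$. The bundle splits as $E|_{C_v} = \bigoplus \mO(d_a)$ with $r_0 d_a \in \Z$; see \cite{mt2}. On the union $C'$ of $C_v$ with everything on its outer side, $E$ is pulled back from $C_v$.

Give $\mO(d_a)$ the index $w = r_0 d_a$ on $C'$, and use the trivial filtration on the other components. A section of $W(E)$ has no component of negative degree, so this defines a filtration of the point of $\TT$. For $w > 0$, the sheaf $\eE_{\ge w}$ contains, with finite colength, the sections of the corresponding summands that vanish at $p_0$. For $w \le 0$, the sheaf $\eE/\eE_{\ge w}$ embeds with finite colength in the push-forward of the corresponding summands. Hence
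$$ \chi(\eE_{\ge w}) \ge \sum_{r_0 d_a \ge w} \lceil d_a \rceil \quad (w > 0), \qquad
\chi(\eE/\eE_{\ge w}) \le \sum_{r_0 d_a < w} (\lfloor d_a \rfloor + 1) \le 0 \quad (w \le 0). $$
If some $d_a$ were positive, then $\mu > 0$. Since $\sum d_a = 0$, all $d_a$ vanish. So the first term $\theta_0$ of the type at $p_0$ is integral, hence a corner, and $k = 0$, $r_0 = 1$. This completes the induction.

A map of degree zero with trivial bundle is constant, and all stable constant maps occur by part (b). So the part of degree zero is $\ovl{\M}_{n,1}(\bA) \times \YY$, where $\ovl{\M}_{n,1}(\bA)$ is the space of stable scaled lines. The latter is empty for $n = 0$, and has dimension $n - 1$ otherwise. The obstructions vanish, and all evaluations factor through the projection to $\YY$. Hence only $n = 1$ contributes to $\kappa_X^G$ at $q = 0$, and its contribution is $\alpha|_{X^{\sss}}$.
\end{proof}

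\subsection{Failure of multiplicativity}

Specialize $q^d$ to $q^{(d,c_1^G(L))}$. The exponents then lie in $\frac{1}{r}\Z$ for some $r$, because a power of $L$ descends to $X \qu G$. Suppose there were a homomorphism from $QH_G(X)$ to an associative deformation of the cohomology of $\ovl{I}_\YY$, reducing to restriction at $q = 0$. Left multiplication would give an action of the kind excluded by Theorem \ref{C}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $w_0,\ldots,w_k$ be the weights. Since $X^{\sss} \ne X^{\st}$, we may assume $w_0 = 0$ and $w_1 \ne 0$. Let $h = c_1^G(L)$, and let $\zeta$ be the equivariant parameter. By \cite{givental},
$$ QH_G(X) = \Q[h,\zeta,q] \Big/ \Big( \prod_i (h + w_i \zeta) - q \Big). $$
Let $a$ be the operator of multiplication by $h + w_1 \zeta$ on $H$.

Each summand $H_g = H_G(X^{\sss,g})$ of $H$ is a finitely generated graded $\Q[\zeta]$-module. Its rank is positive, because $X^{\sss}$ contains a fixed point. The class $h$ is nilpotent on $H_g$, because finitely many invariant open sets on which a power of $L$ is equivariantly trivial cover $X^{\sss}$. So $a$ is bijective in large degrees. It raises degree by two, so counting dimensions gives
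$$ \dim \coker (a|H_g) - \dim \ker (a|H_g) = \on{rank} H_g > 0 . $$
For all but finitely many $g$, the locus $X^{\sss,g}$ is fixed by $G$, so $H_g$ is free and $a$ is injective on it. Thus $\ker a$ is finite-dimensional, and $\dim \ker a < \dim \coker a$.

Put $t = q^{1/r}$, and suppose that the action deforms to $H[[t]]$. The element $h + w_1\zeta$ divides $q$ in $QH_G(X)$. So it acts injectively, with cokernel $Q$ killed by $t^r$. By the snake lemma, $\ker a$ and $\coker a$ are the kernel and cokernel of $t$ on $Q$. Since the kernel is finite-dimensional and $t^r Q = 0$, the space $Q$ is finite-dimensional. But then $\dim \ker a = \dim \coker a$, a contradiction.
\end{proof}

\end{document}
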